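\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\title{Algebras with finitely many thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\lto}{\longrightarrow}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\U{\mathcal U}
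\def\V{\mathcal V}
\def\bfD{\mathbf D}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\a{\alpha}
\def\s{\sigma}

\begin{document}

\begin{abstract}
The derived category of an algebra of finite global dimension has finitely many thick subcategories if and only if the algebra is derived equivalent to a hereditary algebra of Dynkin type. More generally, take any finite dimensional algebra with non-singular Cartan matrix. If the poset of thick subcategories generated by presilting complexes is finite, then it is the lattice of non-crossing partitions of a finite Coxeter group.
\end{abstract}


\maketitle

\section{Introduction}

Non-crossing partitions keep appearing when thick subcategories are classified. The first instance is the theorem of Ingalls and Thomas for representations of Dynkin quivers \cite{IT2009}, which passes to derived categories \cite{Br2007} and to valued quivers \cite{HK2016,Kr2012}. Krause's work on finite strings \cite{Kr2021} adds the nilpotent representations of a cyclic quiver, where the lattice of type $B$ turns up. Each of these results starts from a category whose objects are well understood, and none of them says what other finite lattices one should expect.

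This paper establishes a converse. Let $A$ be a finite dimensional algebra over any field. When $A$ has finite global dimension, we prove that $\bfD^b(\mod A)$ has finitely many thick subcategories precisely when $A$ is derived equivalent to a hereditary algebra of Dynkin type (Theorem~\ref{th:smooth}). So for these algebras \emph{every finite lattice of thick subcategories is a lattice of non-crossing partitions}.

The phenomenon persists in infinite global dimension. Suppose only that the Cartan matrix of $A$ has non-zero determinant, and consider the thick subcategories of perfect complexes that are generated by a presilting object. If there are finitely many, then they form the lattice $\NC(W)$ of a finite Coxeter group $W$ (Theorem~\ref{th:nc}). No Coxeter group is given in advance, and nothing is assumed about the representation type of $A$. Cyclic quivers provide examples of type $B$ that are not hereditary.

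The proof has three parts. Finiteness forces iterated silting mutation to produce semi-orthogonal decompositions, and hence a braid group action with finite orbits. Then a comparison of degrees shows that the Euler form detects whether the two members of a semi-orthogonal pair are orthogonal. Finally, this is used to mutate any semi-orthogonal sequence into one whose graph is a union of Dynkin diagrams. The last two parts also show that a complete exceptional sequence has a finite braid group orbit only in Dynkin type (Theorem~\ref{th:exceptional}).

The results have two limitations. For a singular Cartan matrix we obtain the semi-orthogonal decompositions but no classification. And in infinite global dimension there can be further thick subcategories, already for a local algebra (Example~\ref{ex:local}); these are not described here.

The closest earlier characterisations of Dynkin type restrict all indecomposable objects of the derived category; see \cite{CYZ2008} and Vossieck's classification of derived discrete algebras \cite{Vo2001}. The latter has recently been extended to graded algebras by Fushimi and Xing \cite{FX2026}, and non-crossing partitions enter their work as well. Further realisations of non-crossing partitions are given in \cite{Ch2026}, and distributivity of lattices of thick subcategories is studied in \cite{GS2026}. Our tools are the silting theory of Aihara, Iyama and Mizuno \cite{Ai2013,AI2012,AM2017} and Bessis's results on the Hurwitz action \cite{Be2003,Be2015}. The translation of mutations into reflections follows the hereditary case \cite{HK2016,IS2010}. A numerical relative of Theorem~\ref{th:exceptional} is due to Michel \cite{Mi2006}: Euclidean reflections with a finite Hurwitz orbit generate a finite group. Their product need not be a Coxeter element, however, and this is where the category has to be used.

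\section{Presilting objects}

Fix a field $k$. Throughout, $\T$ is an idempotent complete $k$-linear triangulated category such that
\[\Hom^*(X,Y)=\bigoplus_{i\in\bbZ}\Hom^i(X,Y),\qquad \Hom^i(X,Y)=\Hom(X,Y[i]),\]
is finite dimensional for all objects $X,Y$. Thus $\T$ is a Krull--Schmidt category. The main example is the category $\per A$ of perfect complexes over a finite dimensional algebra $A$.

We write $\thick X$ for the thick subcategory generated by $X$, and perpendicular categories are taken with respect to $\Hom^*$. The class of extensions of an object in $\V$ by an object in $\U$ is denoted by $\U*\V$. It is thick when $\U,\V$ are thick and $\Hom^*(\U,\V)=0$.

An object $X$ is \emph{presilting} if $\Hom^i(X,X)=0$ for $i>0$, and \emph{silting} if in addition $\thick X=\T$. We call an indecomposable presilting object an \emph{atom}. For a non-zero graded vector space, $\inf$ and $\sup$ denote the least and the greatest degree that occur. For an atom $X$ set
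\[d(X):=-\inf\Hom^*(X,X)\ge 0.\]

\begin{lem}\label{le:degrees}
Let $X$ be an atom, $d=d(X)$, and $0\neq M\in\thick X$. There are integers $p\le q$ with the following properties.
\begin{enumerate}
\item If $p=q$, then $M\in\add X[-q]$.
\item If $Z\in\T$ and $\Hom^*(Z,X)\neq 0$, then $\Hom^*(Z,M)\neq 0$ and
\[\sup\Hom^*(Z,M)=\sup\Hom^*(Z,X)+q.\]
\item The extreme degrees of $\Hom^*(X,M)$ are $p-d$ and $q$. Those of $\Hom^*(M,X)$ are $-q-d$ and $-p$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\C_{[p,q]}=\add X[-q]*\add X[1-q]*\cdots*\add X[-p]$, which is read as zero when $p>q$. These classes are closed under direct summands and their union is $\thick X$; see \cite[\S2]{AI2012}. Choose a minimal interval with $M\in\C_{[p,q]}$. Then (1) holds.

There are exact triangles
\[X_q[-q]\to M\to M'\to\qquad\text{and}\qquad X_{q-1}[1-q]\to M'\to M''\to\]
with $X_q,X_{q-1}\in\add X$, $M'\in\C_{[p,q-1]}$ and $M''\in\C_{[p,q-2]}$. After splitting off common summands, the morphism $M'\to X_q[1-q]$ is radical, and so is the induced morphism $X_{q-1}\to X_q$. Minimality gives $X_q\neq 0$. Let $t=\sup\Hom^*(Z,X)$. Then $\Hom^i(Z,M)=0$ for $i>t+q$, and $\Hom^{t+q}(Z,M)$ is the cokernel of
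\[\Hom^t(Z,X_{q-1})\lto\Hom^t(Z,X_q).\]
This cokernel is non-zero by Nakayama's lemma, which proves (2).

At the other end of the interval we obtain in the same way a radical morphism $X_p\to X_{p+1}$ in $\add X$ with $X_p\neq 0$. We have $\Hom^i(X,M)=0$ for $i<p-d$, and $\Hom^{p-d}(X,M)$ is the kernel of
\[\Hom^{-d}(X,X_p)\lto\Hom^{-d}(X,X_{p+1}).\]
This kernel is non-zero, because the radical of $\End(X)$ annihilates the socle of $\Hom^{-d}(X,X)$. Together with (2) this yields the first half of (3). The second half is dual.
\end{proof}

We write $p(M)$ and $q(M)$ for these integers and call $q(M)-p(M)$ the \emph{width} of $M$.

\begin{lem}\label{le:antichain}
Let $X$ be an atom. Every atom in $\thick X$ is a shift of $X$.
\end{lem}
\begin{proof}
For $0\neq M\in\thick X$ we have $\sup\Hom^*(M,M)=q(M)-p(M)$ by Lemma~\ref{le:degrees}. So an atom has width zero.
\end{proof}

Let $L(\T)$ denote the poset of thick subcategories that are generated by a presilting object. We say that $\T$ is \emph{of finite type} if it has a silting object and only finitely many atoms up to isomorphism and shift. Given a silting object, Lemma~\ref{le:antichain} shows that this is equivalent to $L(\T)$ being finite. Every $\U\in L(\T)$ is then again of finite type.

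For basic silting objects write $T\ge T'$ if $\Hom^i(T,T')=0$ for $i>0$. This is a partial order on their isomorphism classes \cite{AI2012}. We need the following facts.
\begin{enumerate}
\item[(S1)] The indecomposable summands of a basic silting object give a basis of $K_0(\T)$. Their number is the \emph{rank} of $\T$ \cite{AI2012}.
\item[(S2)] Let $T=U\oplus Y$ be a basic silting object, and let $Y'$ be the cone of a minimal left $\add U$-approximation of $Y$. Then $T'=U\oplus Y'$ is basic silting and $T\ge T'$. The construction takes indecomposable summands of $Y$ to indecomposable summands of $Y'$ \cite{AI2012}.
\item[(S3)] Suppose that for all $T$ and $l\ge 0$ there are only finitely many $T'$ with $T\ge T'\ge T[l]$. Then every presilting object is a summand of a silting object \cite[\S2]{AM2017}. Moreover, any two basic silting objects are linked by a finite sequence of such objects in which consecutive ones differ in a single indecomposable summand \cite[\S3]{Ai2013}.
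\end{enumerate}
The hypothesis of (S3) holds in finite type. Indeed, for an atom $X$ both $\Hom^*(T,X)$ and $\Hom^*(X,T)$ are non-zero, so only finitely many shifts of $X$ can be summands of such a $T'$.

\begin{prop}\label{pr:admissible}
Let $\T$ be of finite type and let $U\oplus Y$ be a basic silting object. There is an exact triangle $\bar Y\to Y\to M\to$ such that $M\in\thick U$ and $\bar Y$ is a direct sum of atoms in ${}^\perp U$, one for each indecomposable summand of $Y$. Moreover,
\[\T={}^\perp U*\thick U\qquad\text{and}\qquad{}^\perp U\in L(\T).\]
The dual statements hold for $U^\perp$.
\end{prop}
\begin{proof}
Iterating (S2) gives silting objects $T^l=U\oplus Y^l$ with $Y^0=Y$ and $T^0\ge T^1\ge\cdots$. Follow one indecomposable summand through this process. We obtain atoms $E^l$ and exact triangles
\[E^l\lto U^l\lto E^{l+1}\lto E^l[1]\qquad(U^l\in\add U).\]
The last morphism is non-zero since $E^l\notin\add U$.

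Suppose that $E^m\cong E^l[s]$ with $m>l$. Then $\Hom^{1-s}(E^{l+1},E^m)\neq 0$, and $T^{l+1}\ge T^m$ implies $s\ge 1$. Now infinitely many of the $E^l$ are shifts of each other. So for some $l$ the object $U\oplus E^l[s]$ is presilting for arbitrarily large $s$. This means $\Hom^*(E^l,U)=0$, and from then on $E^{l+1}=E^l[1]$.

Choose $l$ large enough for all summands and set $\bar Y=Y^l[-l]$. The composite $\bar Y\to Y$ has its cone in $\thick U$. The subcategory $\thick\bar Y*\thick U$ is thick and contains $T^l$, so it equals $\T$. It follows that ${}^\perp U=\thick\bar Y$.
\end{proof}

\begin{cor}\label{co:dual}
Let $\T$ be of finite type. Then $\U\mapsto{}^\perp\U$ is an order reversing bijection of $L(\T)$ with inverse $\U\mapsto\U^\perp$. We have $\T={}^\perp\U*\U=\U*\U^\perp$, and the ranks of $\U$ and ${}^\perp\U$ add up to the rank of $\T$.
\end{cor}
\begin{proof}
By (S3), the proposition applies to a basic presilting generator of $\U$.
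\end{proof}

\section{Mutations}

A sequence of atoms $(X_1,\ldots,X_n)$ is \emph{semi-orthogonal} if $\Hom^*(X_j,X_i)=0$ for $i<j$, and it is \emph{complete} if in addition it generates $\T$. We identify sequences whose terms agree up to isomorphism and shift. The \emph{graph} of the sequence has vertices $1,\ldots,n$ and an edge between $i<j$ when $\Hom^*(X_i,X_j)\neq 0$.

After suitable shifts the sum of the terms is presilting, so a semi-orthogonal sequence of length $n$ generates a subcategory in $L(\T)$ of rank $n$. In finite type, Corollary~\ref{co:dual} shows that all members of $L(\T)$ arise in this way, and that each sequence can be extended on either side to a complete one.

Let $(X,Y)$ be semi-orthogonal. Suppose there is an exact triangle
\[X\lto M\lto X'\lto X[1]\qquad\text{with}\quad M\in\thick Y,\quad\Hom^*(X',Y)=0.\]
Then $(Y,X')$ is the \emph{right mutation} of $(X,Y)$. The inverse operation, \emph{left mutation}, is defined dually. The graded endomorphism algebras of $X$ and $X'$ are isomorphic, since both can be computed in $\T/\thick Y$. In particular, $X'$ is an atom. Let $\s_i$ denote right mutation at the positions $i,i+1$ of a sequence. These operations satisfy the braid relations \cite{BK1989}.

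We call a semi-orthogonal sequence \emph{periodic} if all iterated mutations exist and its braid group orbit is finite. In finite type every semi-orthogonal sequence is periodic. Right mutation moves a term to the left without changing it. Thus any subsequence of a periodic sequence is an initial segment of a sequence in the orbit, and is itself periodic.

A periodic pair $(X_0,X_1)$ determines a \emph{chain} $(X_i)_{i\in\bbZ}$ of atoms, with exact triangles
\begin{equation}\label{eq:chain}
X_{i-1}\lto M_i\lto X_{i+1}\lto X_{i-1}[1],\qquad M_i\in\thick X_i,
\end{equation}
and $\Hom^*(X_{i+1},X_i)=0$. These triangles give
\begin{equation}\label{eq:hom}
\Hom^*(X_i,M_i)\cong\Hom^*(X_i,X_{i+1})\cong\Hom^*(M_{i+1},X_{i+1}).
\end{equation}

\begin{lem}\label{le:pure}
Let $(X_0,X_1)$ be periodic and $\Hom^*(X_0,X_1)\neq 0$. Then $M_0$ or $M_1$ has width zero.
\end{lem}
\begin{proof}
All $M_i$ are non-zero by \eqref{eq:hom}. Set $p_i=p(M_i)$, $q_i=q(M_i)$ and $w_i=q_i-p_i$. Comparing the extreme degrees in \eqref{eq:hom} gives
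\[q_i=-p_{i+1}\qquad\text{and}\qquad w_i+d(X_i)=w_{i+1}+d(X_{i+1}).\]
Thus $q_{i-1}+q_i=w_i$, and $w_{i+2}=w_i$ because $d(X_{i+2})=d(X_i)$.

Suppose that $w_0,w_1>0$. We claim that $\Hom^*(X_0,X_i)\neq 0$ for all $i\ge 0$, and that its greatest degree $t_i$ satisfies $t_{i+1}=t_i+q_i$. We have $t_0=0$ and $t_1=q_0$. If $t_i=t_{i-1}+q_{i-1}$, then Lemma~\ref{le:degrees} gives
\[\sup\Hom^*(X_0,M_i)=t_i+q_i=t_{i-1}+w_i>t_{i-1}.\]
So $t_{i+1}=t_i+q_i$ by \eqref{eq:chain}, and the claim follows. On the other hand, $X_m$ is a shift of $X_0$ for some $m>0$. Then $\Hom^*(X_0,X_{m-1})=0$, which is a contradiction.
\end{proof}

Consider the \emph{Euler form} on $K_0(\T)$, given by
\[\chi(X,Y)=\sum_i(-1)^i\dim_k\Hom^i(X,Y),\]
and set $\chi(X)=\chi(X,X)$. We call a semi-orthogonal sequence \emph{regular} if it is periodic and $\chi(X_i)\neq 0$ for all $i$. This property passes to mutations and to subsequences. An atom $X$ with $\chi(X)\neq 0$ defines a reflection of $K_0(\T)\otimes\bbQ$ by
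\[s_X(v)=v-\frac{\chi(X,v)+\chi(v,X)}{\chi(X)}[X].\]

Let $(X_0,X_1)$ be regular. From \eqref{eq:hom} we get $[M_0]=a[X_0]$ and $[M_1]=b[X_1]$, where
\begin{equation}\label{eq:ab}
a=\frac{\chi(X_0,X_1)}{\chi(X_0)}\qquad\text{and}\qquad b=\frac{\chi(X_0,X_1)}{\chi(X_1)}.
\end{equation}
In particular, $a$ and $b$ are integers, and $[X_2]=-s_{X_1}[X_0]$. So mutation induces the \emph{Hurwitz action} $(s,t)\mapsto(t,tst)$ on sequences of reflections.

\begin{lem}\label{le:order}
Let $(X_1,\ldots,X_n)$ be regular. Then $c=s_{X_1}\cdots s_{X_n}$ has finite order on the span of the classes $[X_i]$.
\end{lem}
\begin{proof}
The full twist in the braid group acts on the sequence of reflections by conjugation with $c^{\pm1}$. So some power $c^N$ with $N>0$ commutes with each $s_{X_i}$. Then $c^N[X_i]=\pm[X_i]$ for all $i$.
\end{proof}

\begin{lem}\label{le:pair}
Let $(X_0,X_1)$ be regular and $\Hom^*(X_0,X_1)\neq 0$. Then $ab\in\{1,2,3\}$. In particular, $\chi(X_0,X_1)\neq 0$, and $\chi(X_0)$, $\chi(X_1)$ have the same sign.
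\end{lem}
\begin{proof}
By Lemma~\ref{le:pure} one of $a,b$ is non-zero, and then so is the other. On the plane spanned by $[X_0]$ and $[X_1]$, the product $s_{X_0}s_{X_1}$ has determinant $1$ and trace $ab-2$, and it is not the identity. It has finite order by Lemma~\ref{le:order}. This leaves only the three stated values.
\end{proof}

\section{Trees}

We recall some facts about a finite Coxeter group $W$ of rank $r$ with Coxeter element $c$. A \emph{reduced factorisation} of $w\in W$ is a shortest expression of $w$ as a product of reflections. Write $v\le w$ if some reduced factorisation of $v$ is an initial segment of one of $w$. The lattice of \emph{non-crossing partitions} is
\[\NC(W)=\{w\in W\mid w\le c\}.\]
Up to isomorphism it does not depend on $c$.
\begin{enumerate}
\item[(C1)] For $w\le c$ the Hurwitz action on the reduced factorisations of $w$ is transitive \cite[\S1.6]{Be2003}.
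\item[(C2)] For each reflection $t$ there is a system of simple reflections $s_1,\ldots,s_r$ such that $c=s_1\cdots s_r$ and $s_r=t$.
\end{enumerate}
To see (C2), choose a simple system $S=S_+\sqcup S_-$ with $c=c_+c_-$, where $c_\pm$ is the product of the pairwise commuting elements of $S_\pm$. Every reflection is conjugate under a power of $c$ to an element of $S$; see \cite{St1959} and \cite[\S1.3]{Be2003}. So we may assume $t\in S$. For $t\in S_-$ use the system $S$. For $t\in S_+$ use $c_+Sc_+$ and the identity $c=(c_+c_-c_+)c_+$.

\begin{lem}\label{le:weyl}
Let $(Y_1,\ldots,Y_r)$ be a regular sequence whose graph is a tree. Up to signs, the classes $[Y_i]$ form a base of an irreducible finite crystallographic root system $\Phi$, and $c=s_{Y_1}\cdots s_{Y_r}$ is a Coxeter element of its Weyl group. Every reduced factorisation of $c$ comes from a sequence in the orbit of $(Y_1,\ldots,Y_r)$. Every root is, up to sign, the class of a term of such a sequence.
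\end{lem}
\begin{proof}
The classes are linearly independent, since their Gram matrix for $\chi$ is triangular with non-zero diagonal. By Lemma~\ref{le:pair} the numbers $\chi(Y_i)$ have a common sign. As the graph is a tree, we can shift the $Y_i$ so that the integers
\[\frac{\chi(Y_i,Y_j)+\chi(Y_j,Y_i)}{\chi(Y_i)}\]
are non-positive for $i\neq j$. They form an indecomposable symmetrisable generalised Cartan matrix, and $c$ is a Coxeter element of its Weyl group. A Coxeter element of an infinite Coxeter group has infinite order \cite{Ho1982}. So this group is finite by Lemma~\ref{le:order}. The remaining assertions follow from (C1) and (C2).
\end{proof}

\begin{lem}\label{le:hyperplane}
Let $(Z,Y_1,\ldots,Y_r)$ be regular, and suppose the graph of $(Y_1,\ldots,Y_r)$ is a tree, with root system $\Phi$. Then the roots $\a\in\Phi$ with $\chi(Z,\a)=0$ span a space of dimension at least $r-1$.
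\end{lem}
\begin{proof}
Each root is, up to sign, the class of an atom $E$ such that $(Z,E)$ is regular. So by \eqref{eq:ab} and Lemma~\ref{le:pair} the numbers
\[a(\a)=\frac{\chi(Z,\a)}{\chi(Z)}\qquad\text{and}\qquad b(\a)=\frac{\chi(Z,\a)}{\chi(\a,\a)}\]
are integers of the same sign with $a(\a)b(\a)\le 3$. Observe that $a(\a)$ is linear in $\a$, while $b(\a)$ is linear in the coroot $\a^\vee=\a/\chi(\a,\a)$.

Choose a base of $\Phi$ on which $a$ is non-negative, and let $\theta$ be the highest root. Then $\theta$ involves every simple root and $\theta^\vee$ involves every simple coroot, in both cases with positive integer coefficients. If $a$ were positive on two simple roots, we would get $a(\theta)\ge 2$ and $b(\theta)\ge 2$. This is impossible.
\end{proof}

\begin{lem}\label{le:edge}
In the situation of Lemma~\ref{le:hyperplane}, the orbit of $(Y_1,\ldots,Y_r)$ contains a sequence $(Y'_1,\ldots,Y'_r)$ whose graph is a tree and which satisfies $\Hom^*(Z,Y'_i)=0$ for $i<r$.
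\end{lem}
\begin{proof}
Choose $(E_1,\ldots,E_r)$ in the orbit such that $\Hom^*(Z,E_i)=0$ for $i\le s$, with $s$ as large as possible. We first show that $s\ge r-1$.

Any term can be moved to the left, so $\Hom^*(Z,E_i)\neq 0$ for all $i>s$. Suppose that $\Hom^*(E_i,E_j)\neq 0$ for some $s<i<j$. Lemma~\ref{le:hyperplane}, applied to $(Z,E_i,E_j)$, yields an atom $E$ in the chain of $(E_i,E_j)$ with $\chi(Z,E)=0$. Then $\Hom^*(Z,E)=0$ by Lemma~\ref{le:pair}. Mutations of the last $r-s$ terms bring $E$ into position $s+1$, contrary to the choice of $s$. Thus $E_{s+1},\ldots,E_r$ are pairwise orthogonal.

Now let $\a\in\Phi$ satisfy $\chi(Z,\a)=0$, and write $\a=\pm[E]$ as in Lemma~\ref{le:weyl}. Again $\Hom^*(Z,E)=0$. There is an exact triangle
\[\bigoplus_{i>s}N_i\lto E\lto N\lto\]
with $N_i\in\thick E_i$ and $N\in\thick(E_1\oplus\cdots\oplus E_s)$. It gives $\Hom^*(Z,N_i)=0$, and therefore $N_i=0$ by Lemma~\ref{le:degrees}(2). So $\a$ lies in the span of $[E_1],\ldots,[E_s]$. Lemma~\ref{le:hyperplane} implies $s\ge r-1$.

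Apply (C2) to the reflection $s_{E_r}$, and lift the resulting factorisation of $c$ to a sequence $(Y'_1,\ldots,Y'_r)$ in the orbit. By Lemma~\ref{le:pair} its graph is the Coxeter graph, so it is a tree. We have $[Y'_r]=\pm[E_r]$. Hence for $i<r$ the class $[Y'_i]$ lies in the hyperplane $\chi(E_r,-)=0$ of $\bbQ\Phi$, which is spanned by $[E_1],\ldots,[E_{r-1}]$. Thus $\chi(Z,Y'_i)=0$, and $\Hom^*(Z,Y'_i)=0$ follows from Lemma~\ref{le:pair}.
\end{proof}

\begin{prop}\label{pr:forest}
The orbit of any regular sequence contains a sequence whose graph is a forest.
\end{prop}
\begin{proof}
Let $Z$ be the first term. By induction on the length we may assume that the graph of the remaining terms is a forest. Mutation interchanges orthogonal neighbours, so we can arrange that each component occupies consecutive positions. Apply Lemma~\ref{le:edge} to each component. The components remain mutually orthogonal trees, and $Z$ is joined to each of them by at most one edge.
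\end{proof}

An atom $X$ is \emph{exceptional} if $d(X)=0$ and $\End(X)$ is a division ring. A semi-orthogonal sequence of such objects is an \emph{exceptional sequence}, and its mutations always exist.

\begin{thm}\label{th:exceptional}
Suppose that $\T$ is algebraic and has a complete exceptional sequence. The braid group orbit of this sequence is finite if and only if $\T\simeq\bfD^b(\mod H)$ for a hereditary algebra $H$ of finite representation type.
\end{thm}
\begin{proof}
For such an algebra $H$, the derived category has finitely many indecomposable objects up to shift. So the orbit is finite.

Conversely, suppose the orbit is finite. Then the sequence is regular, and we may assume that its graph is a forest. Write it as $(X_1,\ldots,X_n)$. By Lemmas~\ref{le:degrees} and \ref{le:pure}, each space $\Hom^*(X_i,X_j)$ is concentrated in a single degree. After shifting the terms, this degree is $1$ for all $i<j$.

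Fix $i$ and set $P_{i,i}=X_i$. For $j>i$ define $P_{i,j}$ by an exact triangle
\[X_j^m\lto P_{i,j}\lto P_{i,j-1}\lto X_j^m[1],\]
where the last morphism is given by a basis of $\Hom^1(P_{i,j-1},X_j)$ over $\End(X_j)$. The object $P_{i,j-1}$ is an iterated extension of $X_i,\ldots,X_{j-1}$, so $\Hom^*(P_{i,j-1},X_j)$ lives in degree $1$. Hence $\Hom^*(P_{i,j},X_j)=0$, while $\Hom^*(-,X_l)$ is unchanged for $l<j$. For $P_i=P_{i,n}$ we obtain
\[\Hom^*(P_i,X_j)=0\quad(j\neq i),\qquad \End(P_i)\cong\Hom^*(P_i,X_i)\cong\End(X_i).\]
It follows that $T=\bigoplus_iP_i$ generates $\T$ and that $\Hom^*(T,T)$ lives in degree $0$. So $\T\simeq\per H$ for $H=\End(T)$ by \cite{Ke1994}, and the $X_i$ correspond to the simple $H$-modules. As $\Ext^2$ vanishes between them, $H$ is hereditary. Its Weyl group is finite by Lemma~\ref{le:weyl}, so $H$ has finite representation type \cite{DR1976}.
\end{proof}

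\section{Non-crossing partitions}

Let $\T$ be of finite type and suppose that the Euler form on $K_0(\T)\otimes\bbQ$ is non-degenerate. The classes of a complete sequence form a basis with triangular Gram matrix. It follows that every semi-orthogonal sequence is regular. We say that $\T$ is \emph{connected} if it is not a product of two non-zero thick subcategories.

\begin{lem}\label{le:ranktwo}
Suppose in addition that $\T$ is connected and of rank at least three. Let $(X_0,X_1)$ be semi-orthogonal and $\V=\thick(X_0\oplus X_1)$. Then every atom in $\V$ is a shift of some member $X_i$ of the chain. Moreover, $\s_1^m$ fixes $(X_0,X_1)$, where $m$ is the order of $s_{X_0}s_{X_1}$.
\end{lem}
\begin{proof}
If $\Hom^*(X_0,X_1)=0$, then $m=2$ and Lemma~\ref{le:antichain} applies. So assume that $\Hom^*(X_0,X_1)\neq 0$. Then $\V$ is connected. Since $\T$ is connected and $\V^\perp$ is non-zero and generated by atoms, there is an atom $Z\in\V^\perp$ with $\Hom^*(Z,\V)\neq 0$.

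We claim that, up to shift, at most one atom $E\in\V$ satisfies $\Hom^*(Z,E)=0$. Given such an atom, extend it to a complete pair $(E,E')$ in $\V$. Then $\Hom^*(Z,E')\neq 0$. Any object of $\V$ outside $\thick E$ has a non-zero component in $\thick E'$, so it is not annihilated by $\Hom^*(Z,-)$, by Lemma~\ref{le:degrees}(2). The claim follows from Lemma~\ref{le:antichain}.

Each atom of $\V$ belongs to the chain of some complete pair in $\V$, and the graph of this pair is an edge. By Lemmas~\ref{le:hyperplane} and \ref{le:pair}, each such chain contains a shift of $E$. But a chain is determined by any one of its members, because $X_{i+1}$ generates ${}^\perp X_i\cap\V$ and $X_{i-1}$ generates $X_i^\perp\cap\V$. So there is only one chain.

Finally, let $X_i$ be a shift of $E$. The sequence of reflections $s_{X_j}$ has period $m$, so $[X_{i+m}]=\pm[X_i]$. Then $\chi(Z,X_{i+m})=0$, and $X_{i+m}$ is a shift of $E$ by Lemma~\ref{le:pair} and the claim. Thus the chain has period $m$.
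\end{proof}

The next lemma is a standard consequence of the theory of the Lyashko--Looijenga morphism.

\begin{lem}\label{le:stabiliser}
Let $W$ be an irreducible finite Coxeter group of rank $n\ge 2$. The stabiliser in the braid group of a reduced factorisation of $c$ is generated by conjugates of powers of $\s_1$.
\end{lem}
\begin{proof}
By \cite[\S\S5--7]{Be2015} there is a finite polynomial map from $\mathbb C^{n-1}$ to the space of centred configurations of $n$ points in $\mathbb C$ with the following property. Over the complement of the discriminant it is a covering, and the monodromy is the Hurwitz action on the reduced factorisations of $c$. So the stabiliser is the fundamental group of $\mathbb C^{n-1}\smallsetminus K$, where the hypersurface $K$ is the preimage of the discriminant. This group is generated by meridians around generic points of the components of $K$. As the map is finite, such a point is sent to a configuration in which exactly two points coincide. The meridian is therefore sent to a conjugate of a power of $\s_1$.
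\end{proof}

\begin{thm}\label{th:nc}
Suppose that $\T$ has a silting object, that its Euler form has non-zero determinant, and that $L(\T)$ is finite. Then
\[L(\T)\cong\NC(W)\]
for a finite Coxeter group $W$ of the same rank as $\T$. Each irreducible factor of $W$ is a Weyl group or a dihedral group.
\end{thm}
\begin{proof}
Choose a complete sequence $(X_1,\ldots,X_n)$ whose graph is a forest, using Proposition~\ref{pr:forest}. Its components decompose $\T$ into a product of connected categories, and $L(\T)$ decomposes accordingly. So we may assume that the graph is a tree. The case $n=1$ is clear. For $n=2$ the poset consists of $0$, $\T$, and an antichain of $N\ge 3$ elements. This is the lattice $\NC(W)$ for the dihedral group of order $2N$.

Let $n\ge 3$, and let $W$ and $c$ be the Weyl group and the Coxeter element from Lemma~\ref{le:weyl}.

First we show, by induction on the rank, that the braid group acts transitively on the complete sequences of any $\U\in L(\T)$. In rank one this is Lemma~\ref{le:antichain}. In higher rank, the induction hypothesis shows that the complete sequences ending in a given atom $X\in\U$ lie in a single orbit $O(X)$. Suppose that $X,Y\in\U$ are non-isomorphic atoms and that $X\oplus Y$ is presilting. They generate a subcategory of rank two, so they belong to a common chain by Lemma~\ref{le:ranktwo}. Hence $O(X)=O(Y)$. Now (S3), applied to $\U$, shows that $O(X)$ does not depend on $X$.

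We obtain an equivariant map
\begin{equation}\label{eq:map}
(Y_1,\ldots,Y_n)\longmapsto(s_{Y_1},\ldots,s_{Y_n})
\end{equation}
from the complete sequences in $\T$ onto the reduced factorisations of $c$. If $\s_1^e$ fixes a factorisation $(t_1,\ldots,t_n)$, then the order of $t_1t_2$ divides $e$. By Lemma~\ref{le:ranktwo}, $\s_1^e$ then fixes every sequence above this factorisation. So a sequence and its image have the same stabiliser, by Lemma~\ref{le:stabiliser}. Thus \eqref{eq:map} is bijective.

For $\U\in L(\T)$ with complete sequence $(Y_1,\ldots,Y_r)$ set
\[w(\U):=s_{Y_1}\cdots s_{Y_r}.\]
This is well defined by transitivity. If $\U\subseteq\V$, then a complete sequence of $\U$ extends on the right to one of $\V$, and further to one of $\T$. So $w\colon L(\T)\to\NC(W)$ is order preserving. It is surjective since \eqref{eq:map} is.

Suppose that $w(\U)=w(\U')=v$, and extend complete sequences of $\U$ and $\U'$ on the right to complete sequences of $\T$. Apply (C1) to $v$ and to $v^{-1}c\le c$. After mutations within the first $r$ terms and within the last $n-r$ terms, the two sequences have the same image under \eqref{eq:map}. Then they coincide, and $\U=\U'$. Finally, if $v\le v'$ in $\NC(W)$, then both are given by initial segments of one reduced factorisation of $c$. Lifting it shows that $w^{-1}(v)\subseteq w^{-1}(v')$.
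\end{proof}

\section{Thick subcategories}

Let $A$ be a finite dimensional algebra with $n$ isomorphism classes of simple modules. Then $A$ is a silting object of $\per A$, and the Euler form is given by the Cartan matrix $(\dim_k\Hom(P_i,P_j))$, where $P_1,\ldots,P_n$ are the indecomposable projective modules.

\begin{cor}\label{co:cartan}
Suppose that the Cartan matrix of $A$ has non-zero determinant. Then either $\per A$ has infinitely many pairwise incomparable thick subcategories, or $L(\per A)\cong\NC(W)$ for a finite Coxeter group $W$ of rank $n$. In the second case the indecomposable presilting complexes, up to shift, correspond bijectively to the reflections in $W$.
\end{cor}
\begin{proof}
Combine Lemma~\ref{le:antichain} and Theorem~\ref{th:nc}.
\end{proof}

When $A$ has finite global dimension we have $\per A=\bfD^b(\mod A)$, and the algebra itself can be identified.

\begin{lem}\label{le:smooth}
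Suppose that $A$ has finite global dimension and that $\per A$ is of finite type. Then $\per A$ has a complete exceptional sequence.
\end{lem}
\begin{proof}
Set $U_i=\bigoplus_{j>i}P_j$. The dual of Proposition~\ref{pr:admissible}, applied in $\thick(U_i\oplus P_i)$, gives a morphism $P_i\to X_i$ with cone in $\thick U_i$ such that $X_i$ is an atom in $U_i^\perp$. The sequence $(X_1,\ldots,X_n)$ is semi-orthogonal and complete.

The simple top $S_i$ of $P_i$ is perfect and lies in $U_i^\perp$. By Corollary~\ref{co:dual} there is a morphism $N\to S_i$ with $N\in\thick X_i$ and cone in $X_i^\perp$. Thus
\[\Hom^*(X_i,N)\cong\Hom^*(X_i,S_i)\cong\Hom^*(P_i,S_i).\]
This space is non-zero and lives in degree $0$. So $d(X_i)=0$ and $N\in\add X_i$ by Lemma~\ref{le:degrees}. Hence $\Hom(X_i,S_i)$ is a free $\End(X_i)$-module. It is also simple, because its restriction along the induced homomorphism $\End(P_i)\to\End(X_i)$ is simple. Therefore $\End(X_i)$ is a division ring.
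\end{proof}

\begin{thm}\label{th:smooth}
For a finite dimensional algebra $A$ of finite global dimension the following are equivalent.
\begin{enumerate}
\item $\bfD^b(\mod A)$ has finitely many thick subcategories.
\item Every set of pairwise incomparable thick subcategories of $\bfD^b(\mod A)$ is finite.
\item Up to shift there are finitely many indecomposable presilting complexes.
\item $A$ is derived equivalent to a hereditary algebra of finite representation type.
\end{enumerate}
In this case the lattice of all thick subcategories is isomorphic to $\NC(W)$ for a finite Weyl group $W$.
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{le:antichain}. If (3) holds, then Lemma~\ref{le:smooth} provides a complete exceptional sequence, and its orbit is finite. So (4) follows from Theorem~\ref{th:exceptional}. Given (4), the description of the lattice, and with it (1), is the known classification in Dynkin type \cite{Br2007,IT2009,Kr2012}.
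\end{proof}

We end with two examples of infinite global dimension. The first shows that Theorem~\ref{th:nc} reaches beyond hereditary algebras.

\begin{exm}
Let $n\ge 3$ be odd, and let $A$ be the path algebra of the cyclic quiver with $n$ vertices modulo all paths of length two. Its Cartan determinant equals $2$. Up to shift, the indecomposable perfect complexes are the strings
\[P_i\lto P_{i+1}\lto\cdots\lto P_{i+l-1}\qquad(i\in\bbZ/n,\ l\ge 1)\]
whose differentials are given by the arrows \cite{BM2003}. For $l>n$, identity maps between terms at distance $n$ give a non-zero self-extension of degree $n$. For $l\le n$, the only non-zero graded endomorphisms of positive degree have degree $1$, and they are null-homotopic. So there are $n^2$ atoms. The group $W$ is an irreducible Weyl group of odd rank $n$ with $n^2$ reflections, hence of type $B_n$. Thus $L(\per A)$ is the lattice $\NC^B(n)$ which is attached in \cite{Kr2021} to the cyclic string of length $n$.
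\end{exm}

Over a commutative local artinian ring, every non-zero perfect complex generates all perfect complexes \cite{Ne1992}. The second example shows that this fails without commutativity. So $L(\per A)$ may be finite without containing all thick subcategories.

\begin{exm}\label{ex:local}
Let $A$ be the quotient of the free algebra $k\langle x,y,z\rangle$ by $yx$, $zy$, and all monomials of degree three. This algebra is local, so $L(\per A)$ has two elements. Left multiplication gives a complex of right modules
\[X\colon\quad A\xrightarrow{\ x\ }A\xrightarrow{\ y\ }A\xrightarrow{\ z\ }A.\]
Define a complex $M$ of left modules with basis $m_i,a'_i,b'_i$ in degree $i$ and $a_i,b_i$ in degree $i-1$, for $i\in\bbZ$. Set
\[\partial a_i=a'_i,\quad\partial b_i=b'_i,\qquad xm_i=a'_i,\quad ym_i=b'_i,\quad ya_i=zb_i=m_{i-1},\]
and let $\partial,x,y,z$ vanish on the basis elements in all other cases. Then $H^i(M)=km_i$.

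Filter $X\otimes_AM$ by its four columns. The first differential of the spectral sequence is zero. The second sends $m_i$ to $\pm m_{i-1}$, from the first column to the third and from the second to the fourth. So $X\otimes_AM$ is acyclic, while $A\otimes_AM$ is not. It follows that $0\neq\thick X\neq\per A$.
\end{exm}

\begin{rem}
(1) Corollary~\ref{co:dual} needs no assumption on the Cartan matrix. For example, let $A$ be a connected symmetric algebra which is not local, such as a block of a finite group with at least two simple modules. Then ${}^\perp\U=\U^\perp$ for all thick subcategories $\U$ of $\per A$. So finite type would force $\per A$ to decompose, and hence $\per A$ has infinitely many thick subcategories.

(2) The non-degeneracy of the Euler form enters through Lemma~\ref{le:pair}. We make no claim about the shape of a finite poset $L(\per A)$ when the Cartan matrix is singular. Nor do we decide whether a non-crystallographic dihedral group occurs in Theorem~\ref{th:nc}.
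\end{rem}

\end{document}
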